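\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Val}{\mathrm{Val}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
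\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Hadwiger and kinematic formulae in contact SR geometry]{Hadwiger's theorem and kinematic formulae in contact sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C65, 52B45}

\begin{document}

\begin{abstract}
We prove an analogue of Hadwiger's theorem in the three-dimensional Heisenberg group. We describe the continuous valuations on convex bodies that are invariant under Heisenberg motions, and we list all those that are homogeneous under dilations. The isometry invariant ones of integer degree are spanned by the volume, the first three coefficients of the sub-Riemannian Steiner formula, and the three intrinsic volumes of the planar projection.

We also prove the principal kinematic formula in the contact model spaces of every dimension. It gives a Steiner formula for convex gauges that is exact at all radii, in the presence of characteristic points.
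\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Steiner's formula, the volume of the $\eps$-neighborhood of a convex body in $\R^n$ is a polynomial in $\eps$. Two classical theorems explain why its coefficients matter. Hadwiger's theorem \cite{Had} says that they span the space of all continuous, additive, motion invariant functionals on convex bodies. The principal kinematic formula of Blaschke, Santal\'o, Chern and Federer says that they determine how two domains in random position intersect. In $\R^3$, with $H$ the sum of the principal curvatures, it reads
\begin{equation}\label{eq:blaschke}
\int\chi(\Omega\cap g\Omega')\,dg=\chi(\Omega)\vol(\Omega')+\vol(\Omega)\chi(\Omega')+\frac1{8\pi}\int_{\partial\Omega}\int_{\partial\Omega'}(H+H')\,dA'dA .
\end{equation}
We refer to \cite{Sch} for this theory.

In sub-Riemannian geometry, Steiner formulae were obtained in \cite{BFFVW,Rit} for the Heisenberg groups, and by Barilari and Bossio \cite{BB} for three-dimensional contact manifolds. They were extended to higher codimension in \cite{BRR}, and to generic surfaces with characteristic points in the first Heisenberg group in \cite{BBR}. A main motivation of these works is to find the curvature invariants of a sub-Riemannian surface. A volume expansion produces such invariants, but it does not tell whether others exist, nor whether they govern anything besides tubes. In this paper we answer these two questions by proving sub-Riemannian counterparts of the two theorems above.

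\subsection{Valuations in the Heisenberg group}
Let $\He=\R^2\times\R$, let $J$ be the rotation of $\R^2$ by $\pi/2$, and consider the group law and the left-invariant contact form
\[
(a,s)\cdot(z,t)=\big(a+z,\ s+t-\tfrac12\langle Ja,z\rangle\big),\qquad \omega=dt+\tfrac12\langle Jz,dz\rangle .
\]
The distribution $\distr=\ker\omega$ carries the metric $|dz|^2$, the Reeb field is $X_0=\partial_t$, and $\vol$ is the Lebesgue measure. The group $G$ of \emph{motions} is generated by the left translations and the rotations about the $t$-axis. Together with $\iota(z_1,z_2,t)=(z_1,-z_2,-t)$ it generates the isometry group. We write $\Delta_\lambda(z,t)=(\lambda z,\lambda^2t)$ for the dilations and $\pi(z,t)=z$ for the projection.

Let $S$ be a smooth surface bounding a domain. At a non-characteristic point, the outer conormal with unit norm on $\distr$ has the form $\langle N,dz\rangle+\alpha\,\omega$. Here $N$ is the horizontal unit normal, and $\alpha=X_0\delta$, where $\delta$ is the signed distance from $S$. We denote by $dA=i_N\vol$ the sub-Riemannian area and by $H=\dive N$ the mean curvature, whose sign is opposite to that of \cite{BB}.

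Motions and dilations are affine maps of $\R^3$. Hence they act on the space $\cK$ of nonempty compact convex sets, endowed with the Hausdorff topology. A function $\mu:\cK\to\R$ is a \emph{valuation} if
\[
\mu(K\cup K')+\mu(K\cap K')=\mu(K)+\mu(K')\qquad\text{whenever }K,K',K\cup K'\in\cK .
\]
Let $\Val(\He)$ be the space of continuous $G$-invariant valuations, with the topology of locally uniform convergence. It contains the volume, the Euler characteristic $\chi=1$, and the perimeter and the area of $\pi K$. We show in Proposition~\ref{p:measures} that the integrals
\[
\cA_f(K)=\int_{\partial K}f(\alpha)\,dA,\qquad \cM_f(K)=\int_{\partial K}f(\alpha)\,H\,dA
\]
extend from smooth bodies to elements of $\Val(\He)$, if $f$ is continuous and does not grow too fast. We keep the integral notation for the extensions. Our first result is that there is nothing else.

\begin{theorem}\label{t:hadwiger}
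The space $\Val(\He)$ is the closed linear span of
\[
\chi,\qquad \vol,\qquad \per\circ\pi,\qquad \cA_f,\qquad \cM_f,\qquad f\in C_c(\R).
\]
Moreover, every element of $\Val(\He)$ is determined by its values on the convex bodies of revolution about the $t$-axis.
\end{theorem}

Unlike its Euclidean counterpart, $\Val(\He)$ has infinite dimension. Dilations restore a finite classification.

\begin{theorem}\label{t:homog}
For $d\in\R$, let $\Val_d(\He)$ be the space of those $\mu\in\Val(\He)$ such that $\mu(\Delta_\lambda K)=\lambda^d\mu(K)$ for all $\lambda>0$. Then $\Val_d(\He)=0$ unless $d\in[0,3]\cup\{4\}$. In the remaining cases a basis is given below, where $\alpha_\pm=\max\{\pm\alpha,0\}$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
d&\dim&\text{basis}\\ \hline
4&1&\vol\\
3&1&\int dA\\
2<d<3&2&\int\alpha_\pm^{3-d}\,dA\\
2&3&\int H\,dA,\quad \int\alpha\log|\alpha|\,dA,\quad \area\circ\pi\\
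1<d<2&4&\int\alpha_\pm^{3-d}\,dA,\quad \int\alpha_\pm^{2-d}H\,dA\\
1&3&\int\alpha_\pm^{2}\,dA,\quad \per\circ\pi\\
0<d<1&2&\int\alpha_\pm^{3-d}\,dA\\
0&1&\chi
\end{array}
\]
\end{theorem}

In particular, additivity, continuity and symmetry characterize the sub-Riemannian area up to a factor. The isometry $\iota$ preserves $dA$ and $H$ and changes the sign of $\alpha$. We therefore obtain the following.

\begin{corollary}\label{c:seven}
The continuous isometry invariant valuations on $\He$ that are homogeneous of integer degree span a space of dimension seven, with basis
\[
\vol,\qquad \int dA,\qquad \int H\,dA,\qquad \int\alpha^2\,dA,\qquad \area\circ\pi,\qquad \per\circ\pi,\qquad \chi .
\]
\end{corollary}

\begin{remark}
The three integrals are exactly the Steiner coefficients $a_1,a_2,a_3$ of \cite{BB}, taken over the whole boundary. Indeed $a_3=\int(2X_S\alpha-\alpha^2)\,dA$ with $X_S=-JN$. On the surface one has $d(\alpha\omega)=(\alpha^2-X_S\alpha)\,dA$, and $\alpha\omega$ is bounded. So $a_3=\int\alpha^2dA$ on a closed surface with finitely many characteristic points. It was noticed in \cite{BB} that $a_3$ is not the integral of the sub-Riemannian Gaussian curvature $X_S\alpha-\alpha^2$. Corollary~\ref{c:seven} shows that $a_3$ is nevertheless canonical.
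\end{remark}

\begin{remark}
Hadwiger's theorem was extended only recently to the sphere \cite{Kn2,WW,Lot} and to hyperbolic space \cite{Kn3}. The Euclidean results closest to ours concern translation invariant valuations with an axis of rotational symmetry \cite{Kn1,BHO}, and valuations on convex functions \cite{CLM}. In those settings, ordinary translation invariance splits every valuation into finitely many homogeneous parts. In $\He$ there is no such splitting, and non-integer degrees occur. Our classification is limited to dimension three. Theorem~\ref{t:hadwiger} is a density statement: we do not determine all the singular $f$ for which $\cA_f$ and $\cM_f$ are continuous.
\end{remark}

\subsection{Kinematic formulae in model spaces}
Let $M$ be one of the contact model spaces of dimension $2n+1$: the Heisenberg group $\He^n$, the sphere $S^{2n+1}$, or the anti-de Sitter space. Let $G$ be $\He^n\rtimes U(n)$, $U(n+1)$ or $U(n,1)$, respectively. For $n=1$ these spaces are $\He$, $SU(2)$ and $SL(2)$. The Haar measure of $G$ is normalized so that $\{g: gx\in E\}$ has measure $\vol(E)$.

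Given a hypersurface $S=\partial\Omega$, we define $N$, $\alpha$ and $dA$ as above. With $\nabla$ the Tanno connection, the horizontal shape operator is
\[
W_x:\cW_x\to\cW_x,\qquad W_x(v)=\nabla_vN,\qquad \cW_x=\distr_x\cap T_xS .
\]
It is not symmetric in general, and its trace is $H$. A characteristic point is \emph{non-degenerate} if it is a non-degenerate zero of $\omega|_S$. For a generic hypersurface all characteristic points have this property.

\begin{theorem}\label{t:kin}
Let $\Omega,\Omega'\subset M$ be compact domains with smooth boundaries $S,S'$, whose characteristic points are non-degenerate. Then
\begin{align*}
\int_G\chi(\Omega\cap g\Omega')\,dg={}&\chi(\Omega)\vol(\Omega')+\vol(\Omega)\chi(\Omega')\\
&+\frac1{2|S^{2n-1}|}\int_S\int_{S'}|\alpha(x)+\alpha'(y)|\,\Theta(x,y)\,dA'(y)\,dA(x),
\end{align*}
where $\Theta(x,y)$ is the mean of $\det(W_x+g_*W'_yg_*^{-1})$ over the $g\in G$ such that $gy=x$ and $g_*N'=-N$. The integrals converge absolutely. For $n=1$ the last term is
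\begin{equation}\label{eq:kin3}
\frac1{4\pi}\int_S\int_{S'}|\alpha+\alpha'|\,(H+H')\,dA'dA .
\end{equation}
\end{theorem}

Thus \eqref{eq:blaschke} survives, with the weight $2|\alpha+\alpha'|$. No derivative of $\alpha$ appears, in contrast with the local Steiner formula.

\begin{remark}
In $\He$, Crofton and kinematic formulae were known for a moving horizontal line or segment \cite{CHL,Hua}. The general theory of kinematic formulae for the Euler characteristic \cite{Fu,BFS} assumes that $G$ is transitive on the whole sphere bundle, which fails here. A Euclidean kinematic formula of infinite rank, for the stabilizer of an axis, was proved in \cite{BHO}. Our proof counts tangencies with the contact distribution. Such counts were used by Faifman \cite{Fai} to construct valuations on contact manifolds without a metric.
\end{remark}

Taking for $\Omega'$ a ball, we get a Steiner formula with no remainder.

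\begin{corollary}\label{c:steiner}
Consider a left-invariant homogeneous distance on $\He$ whose unit ball $B$ is a smooth convex body of revolution, such as the Kor\'anyi distance. For every smooth convex body $K$ and every $\eps>0$, the $\eps$-neighborhood of $K$ has volume
\[
\vol(K)+\eps\int_{\partial K}b_1(\eps\alpha)\,dA+\eps^2\int_{\partial K}b_2(\eps\alpha)\,H\,dA+\eps^4\vol(B),
\]
where $b_1(s)=\frac1{4\pi}\int_{\partial B}|s+\alpha|H\,dA$ and $b_2(s)=\frac1{4\pi}\int_{\partial B}|s+\alpha|\,dA$.
\end{corollary}

The Carnot--Carath\'eodory ball is not convex and is not covered. For that distance we refer to the asymptotic expansion of \cite{BBR}.

\subsection{Structure of the paper}
Section~\ref{s:prel} collects formulae for graphs and classical facts on valuations. In Section~\ref{s:measures} we extend $\cA_f$ and $\cM_f$ to all convex bodies. Section~\ref{s:variation} contains the main step: a merely continuous valuation has a first variation, and invariance forces it to come from an explicit Lagrangian. Theorems~\ref{t:hadwiger} and~\ref{t:homog} are proved in Sections~\ref{s:had} and~\ref{s:hom}. Section~\ref{s:kin}, which does not use valuations, is devoted to the kinematic formula.

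\section{Preliminaries}\label{s:prel}

\subsection{Graphs}
Consider a domain of $\He$ lying below the graph $t=u(z)$ of a smooth function, and set
\[
h=h_u=-\nabla u-\tfrac12Jz .
\]
An outer conormal is $dt-du=\omega+\langle h,dz\rangle$. The characteristic points are the zeros of $h$, and elsewhere
\begin{equation}\label{eq:graph}
N=\frac h{|h|},\qquad \alpha=\frac1{|h|},\qquad dA=|h|\,dz,\qquad H=\dive\frac h{|h|}=-\frac{D^2u(JN,JN)}{|h|}.
\end{equation}
Moreover
\begin{equation}\label{eq:jac}
\det Dh=\tfrac14+\det D^2u .
\end{equation}
If $u$ depends only on $r=|z|$, we write
\[
\sigma=-u'(r),\qquad \rho=|h|=\sqrt{\sigma^2+r^2/4},\qquad R=r^2/2,\qquad L=r\sigma/\rho .
\]
After integration in the angular variable,
\begin{equation}\label{eq:radial}
dz=2\pi\,dR,\qquad H\,dz=2\pi\,dL,\qquad -\Delta u\,dz=2\pi\,d(\rho L).
\end{equation}

\subsection{Valuations}
We use three classical facts. See \cite[Ch.~6]{Sch} for the first two and \cite{AF} for the third.
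\begin{itemize}
\item[(V1)] If $\mu$ is a continuous valuation and the indicator functions of some convex bodies satisfy $\sum c_i1_{K_i}=0$, then $\sum c_i\mu(K_i)=0$.
\item[(V2)] A continuous valuation on planar convex bodies that is invariant under translations and rotations is a linear combination of $\chi$, $\per$ and $\area$.
\item[(V3)] The integral of a smooth $2$-form on the cosphere bundle of $\R^3$ over the outer conormal cycle of $K$ is a continuous valuation on $\cK$.
\end{itemize}

If $T$ is a distribution on $\R^m$ and $\nu$ is a compactly supported measure, then $\int T(x+y)\,d\nu(x)$ denotes a distribution in the variable $y$. It depends continuously on $\nu$, for the weak convergence of measures supported in a fixed compact set.

\section{Curvature measures of convex bodies}\label{s:measures}

\begin{proposition}\label{p:measures}
Let $f\in C(\R)$. If $f=O(|\alpha|^p)$ at infinity for some $p<3$, then $\cA_f$ extends to an element of $\Val(\He)$. If this holds for some $p<1$, so does $\cM_f$. The extensions are locally uniform limits of valuations of the same type with $f\in C_c(\R)$.
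\end{proposition}

\begin{proof}
Regard $N$ and $\alpha$ as functions on the cosphere bundle, defined away from the directions $\pm\omega$. On the conormal lift of a smooth surface, the $G$-invariant forms
\[
i_N\vol\qquad\text{and}\qquad \langle JN,dN\rangle\wedge\omega
\]
restrict to $dA$ and $H\,dA$. This is seen by evaluating them on the tangent basis $JN$, $X_0-\alpha N$. So (V3) gives the extensions when $f\in C_c^\infty(\R)$. Since $H\geq0$ on smooth convex bodies, the extensions are nonnegative for $f\geq0$. Thus $\cA_f(K)$ and $\cM_f(K)$ are the integrals of $f$ against two Radon measures on $\R$, and they belong to $\Val(\He)$ for all $f\in C_c(\R)$.

We claim that, for $0\le f\in C_c(\R\setminus\{0\})$,
\begin{equation}\label{eq:tails}
\cA_f(K)\le8\pi\int_\R\frac{f(\alpha)}{\alpha^4}\,d\alpha,\qquad \cM_f(K)\le2\,\per(\pi K)\,\sup_\alpha\frac{f(\alpha)}{|\alpha|}.
\end{equation}
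By continuity we may assume that $K$ is smooth and strictly convex. Using $\iota$, it suffices to estimate the contribution of the upper graph. There $h$ is strictly monotone, hence injective, and $\det Dh\ge\frac14$ by \eqref{eq:jac}. Therefore
\[
\int_{\pi K}f(1/|h|)\,|h|\,dz\le4\int_{\R^2}f(1/|h|)\,|h|\,dh=8\pi\int_0^\infty\frac{f(\alpha)}{\alpha^4}\,d\alpha .
\]
Next, $\alpha H\,dA=\dive(h/|h|)\,dz$, and $h/|h|$ is a unit vector field with at most one singular point. By the divergence theorem the integral of this form is at most $\per(\pi K)$. This proves \eqref{eq:tails}, and the statement follows by truncating $f$.
\end{proof}

The following identities hold for smooth strictly convex bodies, hence on $\cK$:
\begin{equation}\label{eq:scaling}
\cA_f\circ\Delta_\lambda=\lambda^3\cA_{f(\cdot/\lambda)},\qquad \cM_f\circ\Delta_\lambda=\lambda^2\cM_{f(\cdot/\lambda)},\qquad \cA_{\alpha_+}=\cA_{\alpha_-}=\area\circ\pi .
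\end{equation}
In particular, each valuation listed in Theorem~\ref{t:homog} belongs to the corresponding $\Val_d(\He)$.

\section{The first variation of a valuation}\label{s:variation}

\subsection{Vertical stretching}
Let $I_s=\{0\}\times[0,s]$.

\begin{lemma}\label{l:vertical}
For every $\mu\in\Val(\He)$ there is a linear combination $\bar\mu$ of $\chi$, $\per$ and $\area$ such that $\mu(K+I_s)=\mu(K)+s\,\bar\mu(\pi K)$ for all $K\in\cK$ and $s\ge0$.
\end{lemma}

\begin{proof}
The body $K+I_{s+s'}$ is the union of $K+I_s$ and of a vertical translate of $K+I_{s'}$, and they meet in a vertical translate of $K$. So $\mu(K+I_s)-\mu(K)$ is additive and continuous in $s$, hence linear. Let $D=\pi K$. For large $s$, increasing $s$ by one amounts to cutting the body along a plane $t=\mathrm{const}$ and inserting a copy of $D\times[0,1]$. The slope is therefore $\bar\mu(D)=\mu(D\times[0,1])-\mu(D\times\{0\})$, which is a continuous valuation in $D$. Motions commute with vertical translations and induce all the translations and rotations of the plane. So $\bar\mu$ is invariant, and (V2) applies.
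\end{proof}

\begin{definition}
A valuation $\mu\in\Val(\He)$ is \emph{reduced} if $\bar\mu=0$ and $\mu$ vanishes on points.
\end{definition}

The valuations $\cA_f$ and $\cM_f$ vanish on points. Since $\alpha=0$ on vertical cylinders,
\[
\overline{\vol}=\area,\qquad \overline{\cA_f}=f(0)\,\per,\qquad \overline{\cM_f}=2\pi f(0)\,\chi .
\]
Hence every element of $\Val(\He)$ is the sum of a reduced one and of a linear combination of $\chi$, $\cM_1$, $\cA_1$ and $\vol$.

\subsection{An invariant Lagrangian}
Let $\mu$ be reduced. For a planar convex body $D$ and a continuous concave function $u$ on $D$, set
\[
\Phi(D,u)=\mu\big(\{(z,t):z\in D,\ -C\le t\le u(z)\}\big),\qquad C\text{ large}.
\]
By Lemma~\ref{l:vertical} this does not depend on $C$, and does not change if a constant is added to $u$. We call \emph{admissible} a pair $u_0,u_1$ of smooth concave functions, defined near $D$, that coincide near $\partial D$. Its \emph{increment} is
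\[
[u_0,u_1]=\Phi(D,u_1)-\Phi(D,u_0).
\]
By the valuation property, the increment does not depend on the shape of the common lower part of the two bodies. It is therefore invariant under motions.

\begin{proposition}\label{p:lagr}
Let $\mu$ be reduced. There are a number $c$ and rotation invariant distributions $\Gamma_1,\Gamma_2$ on $\R^2$ such that, for every admissible pair,
\begin{equation}\label{eq:lagr}
\big[u_0-\langle b,\cdot\rangle,\,u_1-\langle b,\cdot\rangle\big]=\int_D\big(cu+\Gamma_1(h_u+b)-\Gamma_2(h_u+b)\,\Delta u\big)\,dz\,\Big|_{u=u_0}^{u=u_1}
\end{equation}
as distributions in $b\in\R^2$. The triple $(c,\nabla\Gamma_1,\nabla\Gamma_2)$ is determined by $\mu$. It vanishes if all radial admissible pairs have zero increment.
\end{proposition}

We call this triple the \emph{data} of $\mu$. Step~3 below is the construction of the Rumin differential, which Bernig and Br\"ocker \cite{BBr} used to describe the variation of a smooth valuation. The first two steps make it available for a continuous one.

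\begin{proof}
We denote by $(z,p)$ the points of $\R^4$. For $y=(a,b)\in\R^4$ let $u^y(z)=u(z-a)+\langle b,z\rangle$, defined on $D+a$.

\emph{Step 1. Affine functions.} For $p\in\R^2$ let $\varphi(P)=\Phi(P,\langle p,\cdot\rangle)$. This is a valuation on planar convex bodies that vanishes on points. For a two-dimensional polygon $P$ with edges $e$, set $\varphi_0(P)=\varphi(P)-\frac12\sum_e\varphi(e)$, and set $\varphi_0=0$ on segments and points. Then $\varphi_0$ is additive under dissections of polygons. On triangles, possibly degenerate, it is a continuous function of $p$ and of the vertices. For a segment $e$ with a unit normal $n$, put
\[
\psi_n(e)=\tfrac12\varphi(e)+\sgn\langle z,n\rangle\,\varphi_0\big(\mathrm{conv}(\{0\}\cup e)\big),\qquad z\in e .
\]
Decomposing a polygon into signed triangles with a vertex at the origin, we find
\begin{equation}\label{eq:edges}
\varphi(P)=\sum_e\psi_{n(e)}(e),\qquad \varphi(e)=\psi_n(e)+\psi_{-n}(e),
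\end{equation}
where $n(e)$ is the outer normal. The function $\psi_n$ is additive along each line orthogonal to $n$. Measuring from the point of the line closest to the origin, we write $\psi_n(e)$ as the difference of the values at the endpoints of $e$ of a continuous function of $(z,p)$. Let $q_n$ be the distributional derivative of this function along the lines. Then, with slope $p+b$,
\[
\psi_n(e+a)=\int_eq_n(z+a,p+b)\,d\ell(z)
\]
as distributions in $y$, where $d\ell$ is the length measure.

\emph{Step 2. Smooth functions.} Let $D$ be a polygon and let $u$ be concave and piecewise affine. By (V1), $\Phi(D,u)$ is the sum of the values of $\Phi$ on the cells, minus the sum of its values on the interior edges. Consider an interior edge $e$ with normal $n$. When $e$ is crossed in the direction $n$, the slope of $u$ passes from $p_e+\lambda_en$ to $p_e$, with $\lambda_e\ge0$. By \eqref{eq:edges}, the total contribution of $e$ is the difference of the values of $\psi_n(e)$ at these two slopes. Set $B_n=\langle n,\partial_p\rangle q_n$. Let $m_e$ be the image of the product measure on $e\times[0,\lambda_e]$ under $(z,s)\mapsto(z,p_e+sn)$. We obtain
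\begin{equation}\label{eq:poly}
\Phi(D+a,u^y)=\sum_{e}\int B_{n}(\,\cdot+y)\,dm_e+\int_{\partial D}q_n(z+a,\nabla u+b)\,d\ell .
\end{equation}

We claim that $B_n$ is a quadratic form in $n$. Let $T=\sum c_i\,n_i\otimes n_i$, with $c_i>0$ and pairwise non-parallel unit vectors $n_i$. Let
\[
u(z)=-\tfrac12\langle Tz,z\rangle=-\tfrac12\textstyle\sum c_i\langle z,n_i\rangle^2 .
\]
Replace each square by its piecewise affine interpolation with mesh $\eps$, and let $\eps\to0$ in \eqref{eq:poly}. The left-hand side converges locally uniformly, by the continuity of $\mu$. The slopes converge uniformly. The edges with normal $n_i$ lie on lines at distance $\eps$ from each other, and have $\lambda_e=c_i\eps$. So the sum over the edges tends to
\[
\int_D\sum_ic_iB_{n_i}(z+a,-Tz+b)\,dz ,
\]
while the limits of the other two terms depend only on $T$ and $D$. Shrinking $D$ to the origin, we see that $\sum c_iB_{n_i}$ depends only on $T$. It is additive and positively homogeneous in $T$, hence linear. Thus $B_n=\langle Bn,n\rangle$ for a symmetric matrix $B$ of distributions.

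Now let $u$ be smooth and concave near $D$, and approximate it uniformly near $D$ by concave piecewise affine functions $u_j$. Their slopes converge uniformly on $D$. The measures $-D^2u_j=\sum_e\lambda_e\,n\otimes n\,d\ell|_e$ converge weakly to $-D^2u\,dz$, which does not charge $\partial D$. Hence \eqref{eq:poly} gives
\begin{equation}\label{eq:smooth}
\Phi(D+a,u^y)=-\int_D\tr\big(B(z+a,\nabla u+b)D^2u\big)\,dz+\int_{\partial D}q_n(z+a,\nabla u+b)\,d\ell .
\end{equation}

\emph{Step 3. The first variation.} The first term on the right of \eqref{eq:smooth} is the integral, over the graph of $\nabla u^y$, of a $2$-form $\beta$ on $\R^4$ with distributional coefficients. The symplectic form $\varpi=\sum dp_i\wedge dz_i$ vanishes on graphs of gradients. Multiplication by $\varpi$ is an isomorphism from $1$-forms to $3$-forms, so $d\beta=\varpi\wedge\zeta$ for some $\zeta$. The form $\tau=-d\zeta$ satisfies
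\begin{equation}\label{eq:tau}
d\tau=0,\qquad \tau\wedge\varpi=0 .
\end{equation}
Given an admissible pair, let $w=u_1-u_0$ and $u_s=u_0+sw$. The graph of $\nabla u_s$ moves with velocity $V=\langle\nabla w,\partial_p\rangle$, and $i_V\varpi=dw$. By Cartan's formula, the derivative of $\int\beta$ in $s$ is $\int dw\wedge\zeta=\int w\,\tau$. The boundary terms in \eqref{eq:smooth} cancel, and we get
\begin{equation}\label{eq:var}
[u_0^y,u_1^y]=\int_0^1\int_Dw\cdot(z+a,\nabla u_s+b)^*\tau\;ds .
\end{equation}
These computations take place after integration against a test function of $y$, which makes all forms smooth. Formula \eqref{eq:var} extends to every $D$, by approximation with polygons.

The increments determine $\tau$. Indeed, take $u_0$ quadratic with negative definite Hessian $T$, and $u_1=u_0+\eps w$. Letting $\eps\to0$ in \eqref{eq:var} determines the restriction of $\tau$ to the planes $dp=T\,dz$. A form with $\tau\wedge\varpi=0$ has five components, and they are recovered from the coefficients of $1,T_{11},T_{12},T_{22},\det T$ in this restriction.

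\emph{Step 4. Invariance.} The left translation by $(a,0)$ sends $u$ to $u^y$ with $y=(a,-\frac12Ja)$. By Step~3, $\tau$ is invariant under these translations of $\R^4$, and under rotations. In the coordinates $(z,h)$, with $h=-p-\frac12Jz$, its coefficients then depend only on $h$. In these coordinates $-\varpi=\sum dh_i\wedge dz_i+dz_1\wedge dz_2$, and \eqref{eq:tau} gives
\[
\tau=c\,dz_1\wedge dz_2+\sum_idY_i\wedge dz_i+(\dive Y)\,dh_1\wedge dh_2 .
\]
Here $c$ is constant and $Y=Y(h)$ is a distributional vector field. By averaging, we may take $Y$ equivariant under rotations. For $\kappa>0$, the restriction of $\tau$ to the plane $dp=-\kappa\,dz$, that is $dh=(\kappa-\frac12J)\,dz$, is $E_\kappa\,dz_1\wedge dz_2$, with
\[
E_\kappa=c+\kappa\curl Y+\big(\kappa^2-\tfrac14\big)\dive Y .
\]
If $E_\kappa=0$ for all $\kappa>0$, then $c=0$ and $Y$ is the gradient of a radial harmonic function on $\R^2$, so that $\tau=0$. Thus the rotation invariant distributions $E_\kappa$ determine $\tau$.

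Choose rotation invariant distributions with $\Delta\Gamma_1=\curl Y$ and $\Delta\Gamma_2=\dive Y$. The right-hand side of \eqref{eq:lagr} is also given by \eqref{eq:var}, at $y=(0,-b)$, for some invariant form $\tau'$ satisfying \eqref{eq:tau}. Indeed, the term $cu$ contributes $c\,dz_1\wedge dz_2$. The other two terms are restrictions of invariant $2$-forms, to which Step~3 applies. The corresponding Euler--Lagrange expression is
\[
c+\dive_z\big((\nabla\Gamma_1)(h_u)\big)-\dive_z\big(\Delta u\,(\nabla\Gamma_2)(h_u)\big)-\Delta_z\big(\Gamma_2(h_u)\big).
\]
When $D^2u=-\kappa\,\mathrm{Id}$, it equals
\[
c+\kappa\,\Delta\Gamma_1+2\kappa^2\Delta\Gamma_2-\big(\kappa^2+\tfrac14\big)\Delta\Gamma_2=E_\kappa .
\]
So $\tau'=\tau$, and \eqref{eq:lagr} is proved. The same computation shows that $\mu$ determines $c$, $\Delta\Gamma_1$ and $\Delta\Gamma_2$. Hence it determines $\Gamma_1$ and $\Gamma_2$ up to constants.

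Finally, suppose that radial pairs have zero increment. Take $u_0=-\frac\kappa2|z|^2$ and $u_1=u_0+\eps w$, with $w$ a radial test function and $\eps$ small. The maps $h_{u_s}$ are diffeomorphisms of $\R^2$. So the right-hand side of \eqref{eq:var} is smooth in $y$, and the identity holds at $y=0$. Letting $\eps\to0$, we find that $E_\kappa$ vanishes on $w\circ h_{u_0}^{-1}$. Since $h_{u_0}$ is a similarity, $E_\kappa$ vanishes on all radial test functions. Hence $E_\kappa=0$.
\end{proof}

The data of $\mu$ describe its dependence on the upper part of the boundary. The lower part is described by the data of $\mu\circ\iota$, which is again reduced.

\begin{lemma}\label{l:kernel}
Let $\mu$ be reduced. If the data of $\mu$ and of $\mu\circ\iota$ vanish, then $\mu$ is a linear combination of $\per\circ\pi$ and $\area\circ\pi$.
\end{lemma}

\begin{proof}
Let $D$ be a two-dimensional polygon, and let $u_0,u_1$ be concave, piecewise affine and positive on $D$. Let $v$ be concave and piecewise affine, positive inside $D$ and zero on $\partial D$. The functions $\min\{u_i,kv\}$ coincide near $\partial D$, so their mollifications form admissible pairs. By \eqref{eq:lagr} and continuity, $\Phi$ takes the same value on the two functions. As $k\to\infty$, the corresponding bodies converge to those defined by $u_0$ and $u_1$. Hence $\Phi(D,u)=\Phi(D,1)=\mu(D\times\{0\})$ for every concave piecewise affine $u$. The same holds for $\mu\circ\iota$.

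Let $K$ be a polytope with interior points and let $D=\pi K$. After stretching and translating $K$ vertically, we may assume that it contains $D\times\{0\}$. Cutting along this set, we get $\mu(K)=\mu(D\times\{0\})$. By continuity, $\mu(K)$ depends only on $\pi K$ for all $K\in\cK$. We conclude by (V2).
\end{proof}

\subsection{Almost vertical boundaries}
Large values of $|h|$ correspond to almost vertical tangent planes. The continuity of $\mu$ at vertical cylinders restricts the growth of the data there. Where $\Gamma_i$ is smooth, we write it as a function of $\rho=|h|$.

\begin{lemma}\label{l:decay}
Let $\mu$ be reduced, and assume that $\Gamma_1,\Gamma_2$ are smooth away from the origin. Then $c=0$, and for every $\eta\in C_c^\infty((1,2))$
\[
\lim_{k\to\infty}\int\Gamma_1'(ks)\,\eta(s)\,ds=0,\qquad \lim_{k\to\infty}\int ks\,\Gamma_2'(ks)\,\eta(s)\,ds=0 .
\]
\end{lemma}

\begin{proof}
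We describe a radial concave function by its profile curve in the $(r,\rho)$-plane. Its slope is $\sigma=\sqrt{\rho^2-r^2/4}$. Regard $R$ and $L$ as functions of $(r,\rho)$, and set
\[
Q(r,\rho)=\frac12\,\partial_\rho\int_0^rx^2\sqrt{\rho^2-x^2/4}\,dx .
\]
Consider a radial admissible pair whose profiles differ only in a compact part of $\{k<\rho<2k\}$, where they are graphs $r=r_0(\rho)$ and $r=r_1(\rho)$. For $b$ near $0$, the right-hand side of \eqref{eq:lagr} involves $\Gamma_1,\Gamma_2$ only where they are smooth. So \eqref{eq:lagr} holds at $b=0$. Up to a boundary term, $\int u\,dz=\pi\int r^2\sigma\,dr$. Using \eqref{eq:radial} and integrating by parts, we obtain
\begin{equation}\label{eq:annulus}
[u_0,u_1]=-2\pi\int_k^{2k}\big(\rho\,\Gamma_2'(\rho)\,L+\Gamma_1'(\rho)\,R+c\,Q\big)\Big|_{r=r_0(\rho)}^{r=r_1(\rho)}\,d\rho .
\end{equation}

We apply this to three pairs, indexed by $j=1,2,3$. Let $\xi_j\in C_c^\infty((1,2))$ satisfy $|\xi_j'|\le\frac12$. For $\rho=ks$ with $s\in[1,2]$, put
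\[
r_0=j+\frac sk,\qquad r_1=j+\frac{s+\xi_j(s)}k .
\]
For large $k$, the slope $\sigma$ is an increasing function of $r$ along both curves. Continue both slopes to $r\le j+1/k$ by the same smooth nondecreasing function, vanishing for $r\le j$. Normalize $u_0=u_1=0$ on the circle $r=j+2/k$. This defines an admissible pair. The two functions take values in $[0,4]$ and are constant on the disc of radius $j$. So every limit of the corresponding bodies as $k\to\infty$ is a right cylinder over that disc. Since $\mu$ is continuous and reduced, the increment tends to zero, even if $\xi_j$ depends on $k$.

For $s\in[1,2]$ and small $\xi\in\R^3$, let
\[
\Psi_k(s,\xi)=k\sum_{j=1}^3(L,R,Q)(r,ks)\Big|_{r=j+s/k}^{r=j+(s+\xi_j)/k}.
\]
Then $\Psi_k(s,0)=0$. As $k\to\infty$, the maps $\Psi_k$ converge smoothly to the invertible linear map $\xi\mapsto\sum_j\xi_j\,(1,j,j^2/2)$. Let $(\eta_1,\eta_2,\eta_3)\in C_c^\infty((1,2),\R^3)$ have small $C^1$ norm. By the implicit function theorem, for large $k$ there are functions $\xi_j$ as above with $\Psi_k(s,\xi(s))=(\eta_1,\eta_2,\eta_3)(s)$. By \eqref{eq:annulus}, the sum of the three increments is
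\begin{equation}\label{eq:three}
-2\pi\int_1^2\big(ks\,\Gamma_2'(ks)\,\eta_1(s)+\Gamma_1'(ks)\,\eta_2(s)+c\,\eta_3(s)\big)\,ds .
\end{equation}
It tends to zero, and the $\eta_i$ can be chosen independently.
\end{proof}

\section{Approximation of valuations. Proof of Theorem~\ref{t:hadwiger}}\label{s:had}

Suppose that $\mu\in\Val(\He)$ vanishes on bodies of revolution. Then $\bar\mu$ vanishes on discs, so $\mu$ is reduced. By Proposition~\ref{p:lagr} and Lemma~\ref{l:kernel}, $\mu$ is a combination of $\per\circ\pi$ and $\area\circ\pi$. It vanishes on the discs centered on the axis, hence $\mu=0$. This proves the second statement.

For the first one, note that $\cA_1$, $\cM_1$ and $\area\circ\pi=\cA_{\alpha_+}$ lie in the closed span under consideration, by Proposition~\ref{p:measures}. So we may assume that $\mu$ is reduced.

\emph{Step 1. Regularization.} As is customary in valuation theory (see for instance \cite{Kn2}), we average over a larger group. The shears $s_b(z,t)=(z,t+\langle b,z\rangle)$ commute with the left translations up to vertical translations. Let $\psi$ be a smooth radial probability density on $\R^2$ supported near $0$, and let $\eta$ be a smooth probability density on $\R$ supported near $1$. Set
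\[
\hat\mu(K)=\int\psi(b)\,\mu(s_bK)\,db,\qquad \tilde\mu(K)=\int\eta(\lambda)\,\hat\mu(\Delta_\lambda K)\,d\lambda .
\]
These are reduced elements of $\Val(\He)$, and $\tilde\mu\to\mu$ as the supports shrink. By \eqref{eq:lagr}, their distributions are the smooth functions
\[
\hat\Gamma_i=\psi*\Gamma_i,\qquad \tilde\Gamma_i(\rho)=\int\eta(\lambda)\,\lambda^2\,\hat\Gamma_i(\lambda\rho)\,d\lambda .
\]
We apply Lemma~\ref{l:decay} to $\hat\mu$. It shows that the constant $c$ of $\tilde\mu$ vanishes, and that $\tilde\Gamma_1'(\rho)\to0$ and $\rho\,\tilde\Gamma_2'(\rho)\to0$ as $\rho\to\infty$.

\emph{Step 2. Identification.} The functions
\[
F_1(\rho)=\tilde\Gamma_1(\rho)-\tilde\Gamma_1(0),\qquad F_2(\rho)=\int_0^\rho s\,\tilde\Gamma_2'(s)\,ds
\]
are $o(\rho)$, both at $0$ and at $\infty$. Put $f_i(\alpha)=\alpha F_i(1/\alpha)$ for $\alpha>0$, and $f_i(0)=0$. Define $f_i(-\alpha)$ in the same way from $\tilde\mu\circ\iota$, which is the regularization of $\mu\circ\iota$. Then $f_1,f_2$ are continuous and tend to zero at infinity, and
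\[
\nu=\tilde\mu-\cA_{f_1}-\cM_{f_2}
\]
is reduced. Consider a radial admissible pair. By \eqref{eq:graph}, \eqref{eq:radial} and \eqref{eq:lagr}, its increment for $\nu$ is $2\pi$ times the difference of the integrals, along the two profiles, of
\[
\tilde\Gamma_1\,dR+\tilde\Gamma_2\,d(\rho L)-F_1\,dR-F_2\,dL=d\big(\tilde\Gamma_1(0)\,R+(\rho\,\tilde\Gamma_2-F_2)\,L\big).
\]
The profiles have the same endpoints, so the increment vanishes. The same holds for $\nu\circ\iota$. By Proposition~\ref{p:lagr} and Lemma~\ref{l:kernel}, $\nu$ is a combination of $\per\circ\pi$ and $\area\circ\pi$. Hence $\tilde\mu$ lies in the closed span, and so does $\mu$.\qed

\section{Homogeneous valuations. Proof of Theorem~\ref{t:homog}}\label{s:hom}

Let $\mu\in\Val_d(\He)$. As $\lambda\to0$ we have $\lambda^d\mu(K)\to\mu(\{0\})$. So $\mu=0$ if $d<0$, and $\mu$ is constant if $d=0$. Assume $d>0$, so that $\mu$ vanishes on points. The planar valuation $\bar\mu$ is homogeneous of degree $d-2$, hence it vanishes unless $d=2,3,4$. In these cases we subtract a multiple of $\cM_1$, $\cA_1$ or $\vol$, respectively. We may thus assume that $\mu$ is reduced.

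\emph{Step 1. The data.} Let $\gamma(h)=|h|^{d-2}$ if $d\ne2$, and $\gamma(h)=\log|h|$ if $d=2$. This function is locally integrable. The distributions associated with $\mu\circ\Delta_\lambda$ are $\lambda^2\Gamma_i(\lambda\,\cdot)$. By uniqueness, $\nabla\Gamma_i$ is homogeneous of degree $d-3$. Being the gradient of a radial distribution, it equals $c_i\nabla\gamma$ away from the origin, for some constant $c_i$. The difference is supported at the origin and homogeneous of degree greater than $-3$. So it is a constant vector times the Dirac mass, and this vector is zero by rotation invariance. Together with Lemma~\ref{l:decay}, this gives
\[
c=0,\qquad \Gamma_1=c_1\gamma,\qquad \Gamma_2=c_2\gamma,
\]
up to irrelevant constants. Since $\gamma'$ is a nonzero multiple of $\rho^{d-3}$, the same lemma yields
\[
c_1=0\quad\text{if }d\ge3,\qquad\qquad c_2=0\quad\text{if }d\ge2 .
\]

\emph{Step 2. If $d\le1$, then $c_2=0$.} On $D=[-2,2]^2$ consider
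\[
u_0=-\max\{|z_1|,|z_2|\},\qquad u_1=\min\{u_0,-1\}.
\]
We apply \eqref{eq:lagr} to their mollifications at scale $\eps$ and let $\eps\to0$. Near an edge, a mollified function is an affine function plus a function of the normal variable. Near the vertices, $-\Delta u\,dz$ has mass $O(\eps)$. So the image of $-\Delta u\,dz$ under $z\mapsto(z,\nabla u)$ converges to the sum of the measures $m_e$ of \eqref{eq:poly}. It follows that
\begin{equation}\label{eq:potential}
b\longmapsto c_1\int\gamma(h+b)\,d\nu_1(h)+c_2\int\gamma(h+b)\,d\nu_2(h)
\end{equation}
agrees almost everywhere with a continuous function. Here $\nu_1$ is the difference of the images of $dz$ under $h_{u_1}$ and $h_{u_0}$. Likewise, $\nu_2$ is the difference of the images of the edge measures under $(z,p)\mapsto-p-\frac12Jz$.

The measure $\nu_1$ has bounded density, so the first integral in \eqref{eq:potential} is locally bounded. The image of $m_e$ is carried by a segment orthogonal to $e$, on which it has a continuous density. Hence $\nu_2$ is a nonzero positive measure on four segments parallel to the axes, minus a measure on segments parallel to the diagonals. Choose a point of positive density on the former that does not lie on the latter. As $d\le1$, the function $|h|^{d-2}$ is not integrable near $0$ along a line. So the second integral tends to $+\infty$ when $-b$ approaches that point. This forces $c_2=0$.

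\emph{Step 3. Conclusion.} By \eqref{eq:graph}, for $0<d<3$ and $d\ne2$ the valuation $\int\alpha_+^{3-d}dA$ has $(c_1,c_2)=(1,0)$. Let $1<d<2$. By \eqref{eq:radial}, the increment of $\int\alpha_+^{2-d}H\,dA$ on a pair as in \eqref{eq:annulus} is
\[
-2\pi\int_k^{2k}(d-1)\,\rho^{d-2}L\,\Big|_{r=r_0(\rho)}^{r=r_1(\rho)}\,d\rho .
\]
Comparing with \eqref{eq:three}, we see that this valuation has $(c_1,c_2)=(0,\frac{d-1}{d-2})$. Composition with $\iota$ exchanges these two valuations with those involving $\alpha_-$, whose data vanish.

Let $d\ne2$. We apply Steps~1 and~2 to $\mu$ and to $\mu\circ\iota$. They give a unique combination of the listed integrals involving $\alpha_\pm$ whose subtraction from $\mu$ makes the data vanish on both sides. By Lemma~\ref{l:kernel} and homogeneity, the remainder is a multiple of $\per\circ\pi$ if $d=1$, and is zero otherwise.

Let $d=2$. The reduced valuations $\Lambda_\pm=\int\alpha_\pm\log|\alpha|\,dA$ are exchanged by $\iota$. For $\Lambda_+$ we have $c=0$, $\Gamma_1=-\gamma$ and $\Gamma_2=0$, while the data of $\Lambda_-$ vanish. So Lemma~\ref{l:kernel} gives
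\[
\mu=k_+\Lambda_++k_-\Lambda_-+k_1\,\per\circ\pi+k_2\,\area\circ\pi .
\]
By \eqref{eq:scaling}, $\Lambda_\pm\circ\Delta_\lambda=\lambda^2(\Lambda_\pm-\log\lambda\cdot\area\circ\pi)$. Homogeneity forces $k_1=0$ and $k_++k_-=0$, and $\Lambda_+-\Lambda_-=\int\alpha\log|\alpha|\,dA$.

Finally, the listed valuations are linearly independent. In a vanishing combination, the map $\mu\mapsto\bar\mu$ shows that the coefficient of $\int H\,dA$, $\int dA$ or $\vol$ is zero. The data then show the same for the integrals involving $\alpha$. At most one term is left, and it is a nonzero valuation.\qed

\section{Model spaces. Proof of Theorem~\ref{t:kin}}\label{s:kin}

In each model space, the contact form is normalized by $d\omega=\langle J\cdot,\cdot\rangle$ on $\distr$, with $J$ the complex structure, and $\vol=\omega\wedge(d\omega)^n/n!$. We extend the metric by declaring $X_0$ a unit vector orthogonal to $\distr$. The group $G$ is unimodular and preserves all these objects. It acts transitively on the bundle $U$ of unit horizontal vectors, with stabilizer $U(n-1)$.

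\subsection{An index formula}
Let $C\subset M$ be a compact domain with corners. We call $x\in\partial C$ \emph{critical} if $\omega_x$ belongs to the outer conormal cone of $C$ at $x$. Suppose that, at each critical point, $\omega_x$ is in the relative interior of the cone, and $x$ is a non-degenerate zero of the restriction of $-\omega$ to the stratum containing $x$. Let $\mathrm{ind}(x)=\pm1$ be the sign of the determinant of its linearization. Then
\begin{equation}\label{eq:index}
\chi(C)=\sum_{x\text{ critical}}\mathrm{ind}(x).
\end{equation}
This is the Poincar\'e--Hopf theorem with corners, for the nowhere vanishing form $\omega$. The right-hand side is the intersection number, in $T^*M$, of the graph of $\omega$ with the conormal cycle of $C$. This number does not depend on the $1$-form, and for the differential of a Morse function it equals $\chi(C)$; see \cite[Sec.~9.5]{KS}.

\subsection{The kinematic formula}
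Over the non-characteristic points, consider the submanifolds $\Sigma=\{N(x)\}$ and $\Sigma'=\{-N'(y)\}$ of $U$. Both have dimension $2n=\frac12\dim U$. By Sard's theorem and transitivity, the following properties hold for almost every $g$:
\begin{itemize}
\item $S$ and $gS'$ are transverse, and so are $\Sigma$ and $g\Sigma'$;
\item no characteristic point of $S$ or of $gS'$ lies on $E=S\cap gS'$.
\end{itemize}
We apply \eqref{eq:index} to $C=\Omega\cap g\Omega'$. In Steps~2 and~3, primed quantities refer to $gS'$.

\emph{Step 1. Critical points on the faces.} Those on $S$ are the critical points of $\Omega$ that lie in $g\Omega'$. By unimodularity, a given point lies in $g\Omega'$ for a set of $g$ of measure $\vol(\Omega')$. By \eqref{eq:index} for $\Omega$, these points contribute $\chi(\Omega)\vol(\Omega')$ to the integral over $G$. Likewise, those on $gS'$ contribute $\vol(\Omega)\chi(\Omega')$.

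\emph{Step 2. Critical points on the corner.} At $x\in E$ the conormal cone is generated by $\xi=\langle N,\cdot\rangle+\alpha\omega$ and $\xi'=\langle N',\cdot\rangle+\alpha'\omega$. Restricting to $\distr$ and evaluating on $X_0$, we see that $x$ is critical if and only if
\[
N'=-N,\qquad \alpha+\alpha'>0 .
\]
In this case $\omega=(\xi+\xi')/(\alpha+\alpha')$ at $x$, and $T_xE=\cW_x$. Since $\xi+\xi'$ vanishes on $TE$, near $x$ we have
\[
-\omega|_E=\frac{\langle N+N',\cdot\rangle}{\alpha+\alpha'}\Big|_E .
\]
The field $N+N'$ vanishes at $x$, so the linearization is $(W+W')/(\alpha+\alpha')$. It is invertible, by the transversality of $\Sigma$ and $g\Sigma'$ and by \eqref{eq:det} below. Thus $\mathrm{ind}(x)=\sgn\det(W+W')$.

\emph{Step 3. Integration.} Endow $U$ with the product $\vol_U$ of $\vol$ and of the round measure on the fibers. The orbit maps $G\to U$ send $dg$ to $\vol_U/|S^{2n-1}|$. We use the area formula for the projection to $G$ of $\{(x,y,g):gy=x,\ g_*N'(y)=-N(x)\}$. This is Poincar\'e's formula in the homogeneous space $U$, see \cite{How}. For a bounded measurable weight $\phi$ on this set, it gives
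\[
\int_G\sum_{\Sigma\cap g\Sigma'}\phi\;dg=\frac1{|S^{2n-1}|}\int_S\int_{S'}\operatorname*{mean}_g\,(\phi\,\mathcal J)\;dA'dA,
\]
as soon as the right-hand side is finite for $\phi=1$. Here $\mathcal J$ is the absolute value of $\vol_U$ on the union of two bases, of $T\Sigma$ and of $T(g\Sigma')$, that have unit volume for $dA$ and $dA'$.

Split $TU$ into a base and a fiber component by means of $\nabla$, and let $(e_i)$ be an orthonormal basis of $\cW_x$. We can take the bases
\[
(e_i,We_i),\ \ (X_0-\alpha N,\,*)\qquad\text{and}\qquad(e_i,-W'e_i),\ \ (X_0+\alpha'N,\,*),
\]
where the entries $*$ lie in the fiber component $\cW_x$. The resulting matrix is block triangular, and
\begin{equation}\label{eq:det}
\mathcal J=|\alpha+\alpha'|\,|\det(W+W')| .
\end{equation}

Let $r$ be the Riemannian distance from a characteristic point of $S$. By non-degeneracy, the horizontal part of the Riemannian unit normal has length comparable to $r$. So $\alpha$ and $W$ are $O(1/r)$, and $dA$ has density $O(r)$ with respect to the Riemannian area. Thus $(1+|\alpha|)(1+|W|)^{2n-1}dA$ has density $O(r^{1-2n})$, which is integrable in dimension $2n$. The same holds on $S'$, and $\mathcal J$ is integrable.

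Taking $\phi=\sgn\det(W+W')$ where $\alpha+\alpha'>0$, and $\phi=0$ elsewhere, we find that the corner contributes
\[
\frac1{|S^{2n-1}|}\int_S\int_{S'}(\alpha+\alpha')_+\,\Theta\;dA'dA .
\]
The same argument with $-\omega$ in place of $\omega$ gives the same formula with $(\alpha+\alpha')_-$. The average of the two is the statement. For $n=1$ we have $\Theta=H+H'$, whence \eqref{eq:kin3}.\qed

\begin{remark}
The mean $\Theta$ separates into invariants of the two hypersurfaces. Write $\det(W+Z)=\sum_j\tr\big(\mathrm{adj}_j(W)\,\Lambda^jZ\big)$, where $\mathrm{adj}_j(W)$ is the matrix of complementary cofactors. By the Lefschetz decomposition, $\Lambda^j\cW\otimes\mathbb C$ is a sum of pairwise inequivalent irreducible $U(n-1)$-modules $F$. With $\Pi_F$ the corresponding projections, Schur's lemma gives
\[
\Theta=\sum_{j=0}^{2n-1}\sum_F\frac{\tr\big(\Pi_F\,\mathrm{adj}_j(W)\big)\,\tr\big(\Pi_F\,\Lambda^jW'\big)}{\dim F}.
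\]
\end{remark}

\subsection{An exact Steiner formula. Proof of Corollary~\ref{c:steiner}}
By \eqref{eq:jac}, the characteristic points of a smooth convex body are non-degenerate. The set $K\cap g\Delta_\eps B$ is convex. It is nonempty exactly when the image of the origin under $g$ lies within distance $\eps$ of $K$. So the volume of the $\eps$-neighborhood equals $\int_G\chi(K\cap g\Delta_\eps B)\,dg$. The dilation $\Delta_\eps$ divides $\alpha$ and $H$ by $\eps$, and multiplies $dA$ by $\eps^3$ and the volume by $\eps^4$. The statement now follows from Theorem~\ref{t:kin} and \eqref{eq:kin3}.\qed

\end{document}
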